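\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,epigraph}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\kbar}{\overline{\Bbbk}}
\title{K-stability of Fano varieties through their Metamorphoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the birational classes in which every klt Fano variety is K-polystable. In dimension at least two, either every Fano variety in the class has $\alpha$-invariant at least $1$, or the class contains Fano varieties with arbitrarily small stability threshold. This holds over any field of characteristic zero, and equivariantly for any finite group. In particular, a Fano variety that is birational to only finitely many klt Fano varieties is K-polystable.
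\end{abstract}

\maketitle

\section{Introduction}

\epigraph{In nova fert animus mutatas dicere formas corpora.}{Ovid, \emph{Metamorphoses}, Book I}

A Fano variety can be studied up to birational equivalence, as an outcome of the Minimal Model Program. It can also be studied up to isomorphism, and then a central question is whether it is K-polystable, since this decides the existence of a K\"ahler--Einstein metric. The answer is not a birational invariant: the plane is K-polystable, while its blowup at a point is K-unstable.

Nevertheless, birational properties often force stability. Odaka and Okada \cite{OO}, and later Kim, Okada and Won \cite{KOW}, conjectured that birationally rigid Fano varieties are K-stable. Stibitz and Zhuang \cite{SZ} proved this for birationally superrigid ones with $\alpha$-invariant greater than $\frac12$; see also \cite{CSZ}. In arithmetic, Abban, Cheltsov, Kishimoto and Mangolte \cite{ACKM} proved that a del Pezzo surface with quotient singularities and no rational points is K-polystable. Each of these statements concerns one model in a birational class. They leave open the following question.
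\begin{center}
\emph{In which birational classes is every Fano variety K-polystable?}
\end{center}
We answer it in this paper. Tian's criterion \cite{Tian} gives a sufficient condition, namely that every $n$-dimensional model has $\alpha$-invariant greater than $\frac{n}{n+1}$. For a single variety this constant is sharp \cite{LZ}, and the condition is far from necessary. We show that for a whole birational class it is necessary, and that it improves itself to $\alpha\geqslant 1$.

Fix a field $\Bbbk$ of characteristic zero and a finite group $G$, possibly trivial. A \emph{$G$-variety} is a normal, projective, geometrically irreducible variety over $\Bbbk$ on which $G$ acts by $\Bbbk$-automorphisms. It is \emph{Fano} if it has klt singularities and ample anticanonical divisor. A \emph{Fano model} of a $G$-variety $X$ is a Fano $G$-variety that is $G$-equivariantly birational to $X$ over $\Bbbk$. We call a Fano $G$-variety \emph{birationally K-polystable} if all its Fano models are K-polystable. K-stability and the stability threshold $\delta$ always refer to the base change to $\kbar$. On the other hand, we set
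$$
\alpha_G(X)=\inf\big\{\lct(X,D)\ \big\vert\ D\sim_{\mathbb{Q}}-K_X\ \text{is effective, $G$-invariant and defined over $\Bbbk$}\big\}.
$$

\subsection{Main Result}

\begin{maintheorem}
Let $X$ be a Fano $G$-variety of dimension $n\geqslant 2$. The following are equivalent:
\begin{enumerate}
\item $X$ is birationally K-polystable;
\item every Fano model of $X$ is K-semistable;
\item there is $\epsilon>0$ such that $\delta(X')\geqslant\epsilon$ for every Fano model $X'$ of $X$;
\item $\alpha_G(X')\geqslant 1$ for every Fano model $X'$ of $X$.
\end{enumerate}
\end{maintheorem}

The projective line shows that the assumption $n\geqslant 2$ is needed. The implication $(3)\Rightarrow(1)$ shows that rigidity does imply stability, provided that rigidity is measured among all klt Fano varieties.

\begin{corollary}
\label{corollary:finite}
A Fano $G$-variety of dimension at least two that has only finitely many Fano models up to isomorphism is K-polystable.
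\end{corollary}

Combining the Main Theorem with Theorem~\ref{theorem:BJ} below, we also obtain a gap.

\begin{corollary}
Let $X$ be a complex Fano variety of dimension $n\geqslant 2$, and let $G$ be trivial. Then the infimum of $\delta$ over the Fano models of $X$ is either $0$ or at least $\frac{n+1}{n}$.
\end{corollary}

Condition (4) can be checked without knowing the Fano models. We prove the following, again in dimension at least two.
\begin{itemize}
\item A $G$-birationally rigid Fano variety $X$ is birationally K-polystable if and only if $\alpha_G(X)\geqslant 1$.
\item The Severi--Brauer variety of a central simple algebra of degree $N$ is birationally K-polystable if and only if $N$ is a prime power and the algebra has period $N$.
\item A cubic surface of Picard rank one over $\Bbbk$ is birationally K-polystable if and only if all its plane sections defined over $\Bbbk$ are at worst nodal.
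\end{itemize}
The unstable models that we construct have worse than canonical singularities. So the Main Theorem does not decide the conjectures of \cite{OO,KOW}, in which rigidity is measured among Mori fibre spaces.

\subsection{Plan of the proof}

The implications $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ follow from known results, which we recall in Section~\ref{section:preliminaries}. The new implication $(3)\Rightarrow(4)$ is proved in Section~\ref{section:unstable}. Suppose that $\alpha_G(X)<1$. Then some divisor $E$ over $X$ has negative log discrepancy with respect to an invariant divisor $D_0\sim_{\mathbb{Q}}-K_X$. We extract the blowups of hypersurface sections of $E$ of degree $m$, and pass to the anticanonical model $X_m$. The divisor $D_0$ survives on $X_m$, while the log discrepancy of $E$ with respect to $X_m$ is $O(1/m)$. Hence $\delta(X_m)$ tends to $0$. In Section~\ref{section:stable} we give two criteria for (4), and Section~\ref{section:examples} contains examples.

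Throughout, prime divisors over a variety are taken over $\kbar$, and \emph{invariant} means invariant under both $G$ and $\mathrm{Gal}(\kbar/\Bbbk)$. We write $A_{X,\Delta}(E)$ for the log discrepancy, and otherwise follow \cite{KM}.

\section{Preliminary results}
\label{section:preliminaries}

\epigraph{Rudis indigestaque moles.}{Ovid, \emph{Metamorphoses}, Book I}

Let $X$ be a Fano $G$-variety of dimension $n$. For a prime divisor $E$ over $X$, let $T_X(E)$ be the supremum of those $u$ for which $-K_X-uE$ is big, and set
$$
S_X(E)=\frac{1}{(-K_X)^n}\int_0^{T_X(E)}\mathrm{vol}(-K_X-uE)\,du.
$$
The volume is continuous, non-increasing, and vanishes at $u=T_X(E)$. Thus $S_X(E)<T_X(E)$. Recall that $\delta(X)=\inf_E A_X(E)/S_X(E)$. We write $\alpha(X)$ for the usual $\alpha$-invariant of $X_{\kbar}$, so that $\alpha(X)\leqslant\alpha_G(X)$.

\begin{theorem}[{\cite[Theorems A and B]{BJ}}]
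\label{theorem:BJ}
One has $\frac{n+1}{n}\alpha(X)\leqslant\delta(X)\leqslant(n+1)\alpha(X)$. Moreover, $X$ is K-semistable if and only if $\delta(X)\geqslant 1$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.14]{Zhuang}}]
\label{theorem:Zhuang}
If $A_X(E)>S_X(E)$ for every invariant prime divisor $E$ over $X$, then $X$ is K-polystable.
\end{theorem}

The following form of Tian's criterion is well known.

\begin{lemma}
\label{lemma:Tian}
For every invariant prime divisor $E$ over $X$, one has $\alpha_G(X)\leqslant A_X(E)/T_X(E)$. In particular, if $\alpha_G(X)\geqslant 1$, then $X$ is K-polystable.
\end{lemma}

\begin{proof}
Take $0<u<T_X(E)$. For sufficiently divisible $l$, the sections of $-lK_X$ that vanish to order at least $lu$ along $E$ form a nonzero invariant subspace. It contains a nonzero section $s$ defined over $\Bbbk$. The average $D$ of the $G$-translates of $\frac1l\mathrm{div}(s)$ is invariant, and $\ord_E(D)\geqslant u$. This proves the inequality. If $\alpha_G(X)\geqslant 1$, we get $A_X(E)\geqslant T_X(E)>S_X(E)$, so Theorem~\ref{theorem:Zhuang} applies.
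\end{proof}

By an \emph{anticanonical divisor} on a normal projective variety $V$ we mean an effective $\mathbb{Q}$-divisor $D$ on $V_{\kbar}$ with $K_V+D\sim_{\mathbb{Q}}0$. Then $D=\frac1l\mathrm{div}_V(s)$ for some nonzero section $s$ of $-lK_V$. If $V'$ is a normal projective variety birational to $V$, then $s$ is also a rational section of $-lK_{V'}$. We call $D'=\frac1l\mathrm{div}_{V'}(s)$ the \emph{crepant transform} of $D$. It satisfies
\begin{equation}
\label{equation:crepant}
A_{V,D}(E)=A_{V',D'}(E)\quad\text{for every prime divisor $E$ over $V$}.
\end{equation}
This property determines $D'$. So $D'$ is invariant if $D$ is invariant and the birational map is $G$-equivariant and defined over $\Bbbk$. If $V\dashrightarrow V'$ is a birational contraction, that is, if its inverse contracts no divisors, then $D'$ is the pushforward of $D$, and hence is effective.

A variety $Y$ is \emph{of Fano type} if there is a klt pair $(Y_{\kbar},\Delta)$ with $-(K_Y+\Delta)$ nef and big. This property is preserved by birational contractions; see \cite[\S 2]{PS}. We need two consequences of the Minimal Model Program.

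\begin{theorem}[{\cite[Corollaries 1.4.3 and 1.3.2]{BCHM}}]
\label{theorem:BCHM}
The following assertions hold over $\kbar$.
\begin{enumerate}
\item Let $(V,\Delta)$ be a projective klt pair, and let $\Sigma$ be a finite set of exceptional prime divisors over $V$ with $A_{V,\Delta}(F)\leqslant 1$ for all $F\in\Sigma$. Then there is a projective birational morphism $Y\to V$ with $Y$ normal and $\mathbb{Q}$-factorial, whose set of exceptional divisors is $\Sigma$.
\item Let $Y$ be of Fano type. Then $R=\bigoplus_l H^0(Y,-lK_Y)$ is finitely generated, $Y'=\mathrm{Proj}(R)$ is a klt Fano variety, $Y\dashrightarrow Y'$ is a birational contraction, and $H^0(Y,-lK_Y)=H^0(Y',-lK_{Y'})$ for all sufficiently divisible $l$.
\end{enumerate}
\end{theorem}

In (2), the \emph{anticanonical model} $Y'$ is obtained by running the Minimal Model Program for the big divisor $-K_Y$ on a small $\mathbb{Q}$-factorialization of $Y$. It is klt because it is of Fano type and $K_{Y'}$ is $\mathbb{Q}$-Cartier. If $Y$ is a $G$-variety, then $Y'$ is a Fano model of $Y$, since $R$ is defined over $\Bbbk$ and carries a natural action of $G$.

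\begin{lemma}
\label{lemma:model}
Let $\Sigma$ be a finite invariant set of exceptional prime divisors over $X$. Suppose that there is an effective $\mathbb{Q}$-divisor $\Delta$ such that $(X,\Delta)$ is klt, $-(K_X+\Delta)$ is ample, and $A_{X,\Delta}(F)\leqslant 1$ for all $F\in\Sigma$. Then $X$ has a Fano model $X_\Sigma$ whose anticanonical divisors are exactly the crepant transforms of the anticanonical divisors $D$ on $X$ that satisfy
\begin{equation}
\label{equation:condition}
A_{X,D}(F)\leqslant 1\quad\text{for all $F\in\Sigma$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\colon Y\to X_{\kbar}$ be the morphism given by Theorem~\ref{theorem:BCHM}(1), and write $K_Y+\Delta_Y=f^*(K_X+\Delta)$. Then $\Delta_Y$ is effective, so $Y$ is of Fano type. We have
$$
-K_Y=f^*(-K_X)-\sum_{F\in\Sigma}\big(A_X(F)-1\big)F.
$$
Hence, whenever $lK_X$ is Cartier,
$$
H^0(Y,-lK_Y)=\Big\{s\in H^0(X_{\kbar},-lK_X)\ \Big\vert\ \ord_F(s)\geqslant l\big(A_X(F)-1\big)\ \text{for all $F\in\Sigma$}\Big\}.
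$$
The condition on $s$ is \eqref{equation:condition} for $D=\frac1l\mathrm{div}(s)$. Since $\Sigma$ is invariant, these spaces form a $G$-invariant graded ring defined over $\Bbbk$. By Theorem~\ref{theorem:BCHM}(2), its $\mathrm{Proj}$ is the required model.
\end{proof}

\section{Fano varieties with K-unstable models}
\label{section:unstable}

\epigraph{Nihil est toto, quod perstet, in orbe.}{Ovid, \emph{Metamorphoses}, Book XV}

In this section, $X$ is a Fano $G$-variety of dimension $n\geqslant 2$ with $\alpha_G(X)<1$. Fix an invariant anticanonical divisor $D_0$ such that
$$
\lambda=\lct(X,D_0)<1.
$$
Let $\pi\colon W\to X$ be a $G$-equivariant log resolution of $(X,D_0)$ defined over $\Bbbk$. Let $B$ be the union of the $\pi$-exceptional divisors and the strict transform of $\mathrm{Supp}(D_0)$. It is invariant, and has simple normal crossings over $\kbar$.

We may take $\pi$ to be a composition of blowups whose centres lie over subsets of codimension at least two in $X$. Then there is an effective $\pi$-exceptional divisor $\Theta$ such that $-\Theta$ is $\pi$-ample. Summing its conjugates, we may assume that $\Theta$ is invariant. Let $M$ be a Cartier multiple of $-K_X$ such that
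$$
L=\pi^*(M)-\Theta
$$
is ample. After multiplying $M$ and $\Theta$ by the same integer, we may assume that $L$ is very ample and that $L-E$ is nef for every component $E$ of $B_{\kbar}$.

Let $\mathcal{E}$ be the set of components $E$ of $B_{\kbar}$ with $A_{X,\lambda D_0}(E)=0$. It is not empty. Set
$$
c=\max_{E\in\mathcal{E}}\frac{\ord_E(\Theta)}{A_X(E)},
$$
and let $\mathcal{E}_0\subset\mathcal{E}$ be the subset on which the maximum is attained. Then $\mathcal{E}_0$ is invariant. All these choices are made once and for all.

Now take an integer $m\geqslant 1$. Since $\Bbbk$ is infinite, Bertini's theorem gives a divisor $H\in|mL|$ defined over $\Bbbk$ such that $B+H$ is reduced and has simple normal crossings. The same then holds for $B+gH$, for each $g\in G$. For $E\in\mathcal{E}_0$, $g\in G$, and an irreducible component $Z$ of $E\cap gH$, let $F_Z$ be the exceptional divisor of the blowup of $W$ at the generic point of $Z$. Let $\Sigma_m$ be the set of all these divisors $F_Z$.

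The set $\Sigma_m$ is finite and invariant. Each $Z$ has codimension two in $W$, so $F_Z$ is exceptional over $X$. Moreover, $E$ is the only component of $B_{\kbar}$ that contains $Z$. Therefore
\begin{equation}
\label{equation:F}
A_X(F_Z)=A_X(E)+1,\qquad \ord_{F_Z}(D_0)=\ord_E(D_0).
\end{equation}
Our first lemma is a variant of the Kawamata--Shokurov tie-breaking trick.

\begin{lemma}
\label{lemma:boundary}
The set $\Sigma_m$ satisfies the assumptions of Lemma~\ref{lemma:model}.
\end{lemma}

\begin{proof}
Set $\Gamma=\pi_*(H)$. Then $\Gamma\sim mM$, so $\Gamma$ is Cartier. We have $\pi^*(\Gamma)=H+m\Theta$, because the difference of the two sides is $\pi$-exceptional and linearly trivial. Set $a=|G|\max_{E\in\mathcal{E}}A_X(E)$. For a small rational number $\eta>0$, let
$$
\epsilon=\eta\Big(mc+\frac1a\Big),\qquad
\Delta=(1-\epsilon)\lambda D_0+\frac{\eta}{|G|}\sum_{g\in G}g\Gamma.
$$
As $\eta\to 0$, the class of $-(K_X+\Delta)$ tends to $(1-\lambda)(-K_X)$. So, for small $\eta$, the divisor $\Delta$ is effective and $-(K_X+\Delta)$ is ample.

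Write $\pi^*(K_X+\Delta)=K_W+\Delta_W$. Then
$$
\Delta_W=B_\eta+\frac{\eta}{|G|}\sum_{g\in G}gH,
$$
where $B_\eta$ is supported on $B$. Denote the coefficient in $B_\eta$ of a component $E$ of $B_{\kbar}$ by $1-t_E$. If $E\notin\mathcal{E}$, then $t_E$ tends to $A_{X,\lambda D_0}(E)>0$ as $\eta\to 0$. If $E\in\mathcal{E}$, then $\lambda\ord_E(D_0)=A_X(E)$, so that
$$
t_E=\epsilon A_X(E)-\eta m\ord_E(\Theta)\geqslant\frac{\eta A_X(E)}{a}>0,
$$
and the first inequality is an equality for $E\in\mathcal{E}_0$. Thus, for small $\eta$, each divisor $B_\eta+\eta\, gH$ has simple normal crossing support and coefficients less than $1$. All log discrepancies of $(W,B_\eta+\eta\, gH)$ are therefore positive. Averaging over $g\in G$, we conclude that $(X,\Delta)$ is klt.

Finally, let $Z$ be a component of $E\cap gH$ with $E\in\mathcal{E}_0$. By the choice of $a$,
$$
A_{X,\Delta}(F_Z)=2-\mult_Z(\Delta_W)\leqslant 2-(1-t_E)-\frac{\eta}{|G|}=1+\frac{\eta A_X(E)}{a}-\frac{\eta}{|G|}\leqslant 1,
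$$
as required.
\end{proof}

Set $C=\pi^*(-K_X)\cdot L^{n-1}$. This number does not depend on $m$.

\begin{lemma}
\label{lemma:estimate}
Let $D$ be an anticanonical divisor on $X$ such that $A_{X,D}(F)\leqslant 1$ for all $F\in\Sigma_m$. Then $A_{X,D}(E)\leqslant C/m$ for every $E\in\mathcal{E}_0$.
\end{lemma}

\begin{proof}
Set $t=A_{X,D}(E)$. We may assume that $t>0$. Write $\pi^*(D)=\ord_E(D)E+P$, where $P$ is effective and its support does not contain $E$. For each component $Z$ of $E\cap H$, the first equality in \eqref{equation:F} gives
$$
1\geqslant A_{X,D}(F_Z)=A_X(E)+1-\ord_E(D)-\mult_Z(P)=1+t-\mult_Z(P).
$$
So $\mult_Z(P)\geqslant t$. Since $H\vert_E$ is reduced, it follows that $P\vert_E\geqslant tH\vert_E$. Hence
$$
tm\leqslant tm\,E\cdot L^{n-1}=t\,H\cdot E\cdot L^{n-2}\leqslant P\cdot E\cdot L^{n-2}\leqslant P\cdot L^{n-1}\leqslant\pi^*(D)\cdot L^{n-1}=C.
$$
The third inequality holds because $P$ is effective and $L-E$ is nef.
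\end{proof}

\begin{theorem}
\label{theorem:unstable}
There are a constant $C'>0$ and Fano models $X_1,X_2,\ldots$ of $X$ such that
$$
\alpha_G(X_m)\leqslant\frac{C'}{m}\qquad\text{and}\qquad\delta(X_m)\leqslant\frac{(n+1)C'}{m}.
$$
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:boundary}, we can apply Lemma~\ref{lemma:model} to $\Sigma_m$. Let $X_m$ be the resulting Fano model, and fix $E\in\mathcal{E}_0$.

Since $-K_{X_m}$ is ample, there is an anticanonical divisor $D'$ on $X_m$ whose support does not contain the centre of $E$. It is the crepant transform of an anticanonical divisor $D$ on $X$ that satisfies \eqref{equation:condition}. By \eqref{equation:crepant} and Lemma~\ref{lemma:estimate},
$$
A_{X_m}(E)=A_{X_m,D'}(E)=A_{X,D}(E)\leqslant\frac{C}{m}.
$$

Next, set $\tau=\big(\frac1\lambda-1\big)A_X(E)$. Then $\tau$ is positive and independent of $m$, and $A_{X,D_0}(E)=-\tau$. Likewise, $A_{X,D_0}$ is negative on all of $\mathcal{E}_0$. So \eqref{equation:F} gives $A_{X,D_0}(F)<1$ for all $F\in\Sigma_m$. Therefore the crepant transform $D_m$ of $D_0$ on $X_m$ is an invariant anticanonical divisor, and
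$$
\ord_E(D_m)=A_{X_m}(E)-A_{X_m,D_m}(E)=A_{X_m}(E)+\tau>\tau.
$$
It follows that
$$
\alpha_G(X_m)\leqslant\lct(X_m,D_m)\leqslant\frac{A_{X_m}(E)}{\ord_E(D_m)}\leqslant\frac{C}{\tau m}.
$$
Take $C'=C/\tau$. The bound on $\delta(X_m)$ follows from Theorem~\ref{theorem:BJ}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Lemma~\ref{lemma:Tian} gives $(4)\Rightarrow(1)$. The implication $(1)\Rightarrow(2)$ holds by definition, and Theorem~\ref{theorem:BJ} gives $(2)\Rightarrow(3)$. If (4) fails, we apply Theorem~\ref{theorem:unstable} to a Fano model with $\alpha_G<1$, and see that (3) fails.
\end{proof}

\section{Birationally K-polystable Fano varieties}
\label{section:stable}

\epigraph{Omnia mutantur, nihil interit.}{Ovid, \emph{Metamorphoses}, Book XV}

In this section, $X$ is a Fano $G$-variety of dimension $n\geqslant 2$.

\subsection{Mori fibre spaces}
We refer to \cite{Prokhorov} for the equivariant Minimal Model Program over $\Bbbk$.

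\begin{lemma}
\label{lemma:Mori}
For every Fano model $X'$ of $X$, there are a $G$-Mori fibre space $V\to S$ with $V$ of Fano type, and a $G$-equivariant birational map $X'\dashrightarrow V$, such that the crepant transform on $V$ of every anticanonical divisor on $X'$ is effective.
\end{lemma}

\begin{proof}
Take an equivariant resolution of $X'$, and run the equivariant Minimal Model Program over $X'$. We obtain $f\colon Y\to X'$, where $Y$ is terminal and $G\mathbb{Q}$-factorial, and $K_Y$ is $f$-nef. By the negativity lemma, $f^*(K_{X'})=K_Y+\Delta_Y$ with $\Delta_Y$ effective. So $Y$ is of Fano type. The crepant transform on $Y$ of an anticanonical divisor $D$ on $X'$ is $\Delta_Y+f^*(D)$, which is effective. Since $-K_Y$ is big, the equivariant Minimal Model Program gives a birational contraction from $Y$ to a $G$-Mori fibre space $V$. It has the required properties.
\end{proof}

\begin{theorem}
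\label{theorem:Mori}
The variety $X$ is birationally K-polystable if and only if the following holds. For every $G$-Mori fibre space $V$ of Fano type that is $G$-equivariantly birational to $X$, and every invariant anticanonical divisor $D$ on $V$, the pair $(V,D)$ is log canonical.
\end{theorem}

\begin{proof}
If such a pair $(V,D)$ is not log canonical, then neither is its crepant transform on the anticanonical model $V'$ of $V$. So $\alpha_G(V')<1$. Conversely, if $\alpha_G(X')<1$ for some Fano model $X'$, then Lemma~\ref{lemma:Mori} produces such a pair that is not log canonical. Now apply the Main Theorem.
\end{proof}

Recall that $X$ is \emph{$G$-birationally rigid} if it is a $G$-Mori fibre space over a point, and every $G$-Mori fibre space that is equivariantly birational to $X$ is equivariantly isomorphic to it. Allowing a twist of the action by an automorphism of $G$ makes no difference here, as this does not change $\alpha_G$.

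\begin{corollary}
\label{corollary:rigid}
If $X$ is $G$-birationally rigid, then it is birationally K-polystable if and only if $\alpha_G(X)\geqslant 1$.
\end{corollary}

\subsection{Severi--Brauer varieties}
Our second criterion needs no information about Mori fibre spaces. For trivial $G$, its hypothesis concerns one of the indices introduced by Esnault, Levine and Wittenberg \cite{ELW}.

\begin{theorem}
\label{theorem:Euler}
Suppose that there is a prime $p$ that divides $\chi(X,\mathcal{F})$ for every $G$-equivariant coherent sheaf $\mathcal{F}$ on $X$ whose support has dimension less than $n$. Then $X$ is birationally K-polystable.
\end{theorem}

\begin{proof}
Suppose that $\alpha_G(X')<1$ for a Fano model $X'$. Then there is an invariant effective $\mathbb{Q}$-divisor $\Delta$ on $X'$ such that $-(K_{X'}+\Delta)$ is ample and $(X',\Delta)$ is not klt. Take an equivariant log resolution $f\colon U\to X'$ of this pair such that the induced map $h\colon U\to X$ is a morphism. Write $K_U+\Delta_U=f^*(K_{X'}+\Delta)$, and set $P=-\lfloor\Delta_U\rfloor$.

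By Kawamata--Viehweg vanishing, $H^i(U,\mathcal{O}_U(P))=0$ for $i>0$. The same holds for $i=0$, because $f_*\mathcal{O}_U(P)$ is the multiplier ideal of $(X',\Delta)$, which is a proper ideal sheaf. On the other hand, $\chi(\mathcal{O}_U)=1$, since $U$ is a resolution of a klt Fano variety. Write $P=P_+-P_-$ with $P_+$ and $P_-$ effective and invariant. Comparing both $\mathcal{O}_U$ and $\mathcal{O}_U(P)$ with their subsheaf $\mathcal{O}_U(-P_-)$, we get
$$
1=\chi(\mathcal{O}_U)-\chi\big(\mathcal{O}_U(P)\big)=\chi(\mathcal{O}_{P_-})-\chi\big(\mathcal{O}_{P_+}(P)\big).
$$
For each of the two sheaves on the right, all direct images $R^ih_*$ are $G$-equivariant and supported in dimension less than $n$. By the Leray spectral sequence, $p$ divides the right hand side, which is absurd. So condition (4) of the Main Theorem holds.
\end{proof}

Cheltsov and Shramov \cite{CS} used divisibility of Hilbert polynomials to bound the $\alpha$-invariant of $\mathbb{P}^{p-1}$ with an action of a Heisenberg group. We use the same idea to check the hypothesis of Theorem~\ref{theorem:Euler}.

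\begin{theorem}
\label{theorem:SB}
Let $G$ be trivial, and let $X$ be the Severi--Brauer variety of a central simple $\Bbbk$-algebra $\mathcal{A}$ of degree $N\geqslant 3$. Then $X$ is birationally K-polystable if and only if $N$ is a prime power and $\mathcal{A}$ has period $N$.
\end{theorem}

\begin{proof}
Let $e$ be the period of $\mathcal{A}$. Then $\mathcal{O}_{\mathbb{P}^{N-1}}(e)$ descends to $X$, so $X$ contains a hypersurface $D$ of degree $e$. Since $-K_X\sim_{\mathbb{Q}}\frac{N}{e}D$, we have $\alpha_G(X)\leqslant\frac eN$. By the Main Theorem, we may assume that $e=N$. Then $\mathcal{A}$ is a division algebra.

Suppose that $N$ is not a prime power. Write $N=ab$ with $a$ and $b$ coprime and $2\leqslant a<b$. By primary decomposition, $\mathcal{A}$ is a tensor product of algebras of degrees $a$ and $b$. Thus $X$ is a twist of the projective space of $a\times b$ matrices by a cocycle with values in $\mathrm{PGL}_a\times\mathrm{PGL}_b$. The locus of matrices of rank less than $a$ is therefore defined over $\Bbbk$. It is geometrically irreducible of codimension $b-a+1$. Blowing up its generic point gives an invariant prime divisor $E$ with $A_X(E)=b-a+1$. Maximal minors have degree $a$ and vanish on this locus, so $T_X(E)\geqslant b$. By Lemma~\ref{lemma:Tian}, we have $\alpha_G(X)<1$, so $X$ is not birationally K-polystable.

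Now suppose that $N$ is a power of a prime $p$. Let $\mathcal{F}$ be a coherent sheaf on $X$ supported in dimension at most $N-2$, and let $Q(t)=\chi(\mathcal{F}_{\kbar}(t))$ be its Hilbert polynomial. There is a vector bundle $\mathcal{V}$ on $X$ with $\mathcal{V}_{\kbar}\simeq\mathcal{O}(1)^{\oplus N}$, whose endomorphism algebra $\mathcal{B}$ is $\mathcal{A}$ or its opposite. For $t>0$, the space $H^i(X,\mathcal{F}\otimes\mathcal{V}^{\otimes t})$ is a module over $\mathcal{B}^{\otimes t}$. So its dimension $N^th^i(\mathcal{F}_{\kbar}(t))$ is divisible by $N^t\,\mathrm{ind}(\mathcal{B}^{\otimes t})$. For $0<t<N$, the algebra $\mathcal{B}^{\otimes t}$ is not split, so its index is divisible by $p$. Hence $p$ divides $Q(1),\ldots,Q(N-1)$. Since $\deg(Q)\leqslant N-2$, we have
$$
\sum_{t=0}^{N-1}(-1)^t\binom{N-1}{t}Q(t)=0.
$$
Thus $p$ divides $Q(0)=\chi(X,\mathcal{F})$, and Theorem~\ref{theorem:Euler} applies.
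\end{proof}

\section{Examples}
\label{section:examples}

\epigraph{Nec species sua cuique manet.}{Ovid, \emph{Metamorphoses}, Book XV}

\subsection{Hypersurfaces}
Let $\Bbbk=\mathbb{C}$, let $G$ be trivial, and let $X\subset\mathbb{P}^{n+1}$ be a smooth hypersurface of degree $n+1$, where $n\geqslant 3$. Then $X$ is birationally superrigid \cite{deFernex} and K-stable \cite{Fujita}. Both cases of our dichotomy occur for these varieties.

\begin{example}
Let $X$ be general, and let $n\geqslant 5$. By \cite[Theorem 2]{Pukhlikov}, one has $A_{X,D}(F)\geqslant 1$ for every anticanonical divisor $D$ on $X$ and every exceptional prime divisor $F$ over $X$. We claim that $X$ is its only Fano model, so that it satisfies the hypothesis of Corollary~\ref{corollary:finite}.

Let $X'$ be a Fano model. By rigidity, Lemma~\ref{lemma:Mori} gives a map $\phi\colon X'\dashrightarrow X$ under which anticanonical divisors have effective crepant transforms. Every prime divisor $F\subset X'$ occurs in some anticanonical divisor $D'$, and then $A_{X',D'}(F)<1$. Hence $\phi$ does not contract $F$. So $\phi^{-1}$ is a birational contraction. It contracts no divisors either, because $\mathrm{Cl}(X)\simeq\mathbb{Z}$. Thus $X$ and $X'$ have the same anticanonical ring, and $\phi$ is an isomorphism.
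\end{example}

\begin{example}
Let $X$ be the Fermat hypersurface. It has a hyperplane section that is a cone, whose vertex has multiplicity $n+1$. So $\alpha(X)\leqslant\frac{n}{n+1}$, and $X$ has Fano models $X_m$ with $\delta(X_m)\to 0$. Together with the previous example, this shows that birational K-polystability is not invariant under smooth deformations.

Since $X$ is not ruled, no $X_m$ contains an open subset of the form $Z\times\mathbb{A}^1$. It was conjectured in \cite{CPPZ} that klt Fano varieties without anticanonical polar cylinders are K-polystable, and this is known to be false; see \cite[\S 1.3]{DKKW}. The varieties $X_m$ show that, in each dimension $n\geqslant 3$, the absence of cylinders gives no positive lower bound for $\delta$.
\end{example}

\subsection{Surfaces}

\begin{example}
Let $G$ be trivial, and let $X$ be a smooth del Pezzo surface over $\Bbbk$ of degree at most $3$ and Picard rank one. Then $X$ is birationally K-polystable if and only if every curve in $|-K_X|$ defined over $\Bbbk$ is at worst nodal.

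Indeed, $X$ is birationally rigid \cite{Iskovskikh}, so Corollary~\ref{corollary:rigid} applies. A curve in $|-K_X|$ that is defined over $\Bbbk$ and has worse singularities is not log canonical, and gives $\alpha_G(X)<1$. Conversely, suppose that $(X,\lambda D)$ is not klt, where $D$ is an invariant anticanonical divisor and $\lambda<1$. Since $\mathrm{Pic}(X)=\mathbb{Z}[K_X]$, the coefficients of $D$ are at most $1$, so the non-klt locus of $(X,\lambda D)$ is finite. By the Koll\'ar--Shokurov connectedness theorem, it is a single $\Bbbk$-point $x$. The pair $(X,D)$ is not log canonical at $x$. In this situation, \cite[Theorem 1.12]{CPW} gives a unique curve $T\in|-K_{X_{\kbar}}|$ such that $(X_{\kbar},T)$ is not log canonical at $x$. By uniqueness, $T$ is defined over $\Bbbk$.
\end{example}

\begin{example}
Let $\Bbbk=\mathbb{C}$, and let $G$ be a finite subgroup of $\mathrm{PGL}_3(\mathbb{C})$. Then the $G$-variety $\mathbb{P}^2$ is birationally K-polystable if and only if $G$ preserves no line and no conic.

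Indeed, an invariant line or conic gives $\alpha_G(\mathbb{P}^2)\leqslant\frac23$. Suppose that there is none. Then $G$ fixes no point. Moreover, it is isomorphic to neither $\mathfrak{A}_4$ nor $\mathfrak{S}_4$, since actions of these groups without fixed points preserve a conic. So $\mathbb{P}^2$ is $G$-birationally rigid by \cite{Sakovics}. If $D$ is an invariant anticanonical divisor and $\lambda<1$, then the curves in the non-klt locus of $(\mathbb{P}^2,\lambda D)$ have total degree at most $2$. Hence there are no such curves. By connectedness, the locus is then empty or a fixed point, so it is empty. Thus $\alpha_G(\mathbb{P}^2)\geqslant 1$, and Corollary~\ref{corollary:rigid} applies.
\end{example}

\begin{example}
Let $\Bbbk=\mathbb{R}$, let $G$ be trivial, let $X=\{x^2+y^2+z^2+t^2=0\}\subset\mathbb{P}^3$, and let $E$ be a real plane section of $X$. For $m\geqslant 2$, blow up $m$ pairs of conjugate points of $E$. Denote the exceptional curves by $F_1,\ldots,F_{2m}$, and the strict transform of $E$ by $\widetilde{E}$. Then $\widetilde{E}^2=2-2m$. Contracting $\widetilde{E}$ gives a klt surface $X_m$ with $A_{X_m}(E)=\frac{1}{m-1}$. The pullback of $-K_{X_m}$ is $\mathbb{Q}$-linearly equivalent to
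$$
\frac{m}{m-1}\widetilde{E}+F_1+\cdots+F_{2m}.
$$
This divisor has positive square, and has positive intersection with every curve other than $\widetilde{E}$. So $X_m$ is a Fano model of $X$, with $\alpha(X_m)\leqslant\frac1m$ and $\delta(X_m)\leqslant\frac3m$. In particular, it is K-unstable for $m\geqslant 4$, although $X(\mathbb{R})=\varnothing$. This agrees with \cite[Theorem A]{ACKM}, because the singular point of $X_m$ is real.
\end{example}

\end{document}
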